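\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\law}{\overset{\mathrm{law}}{\longrightarrow}}

\title[A short proof of the deformed Fr\'echet law]{A short proof of the deformed Fr\'echet law for random matrices with tail in crossover regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a Wigner matrix, diluted so that a row has about $n^\mu$ nonzero entries, and let the entries have tail $cx^{-2(1+1/\mu)}$. Extending a theorem of Diaconu, Han showed that the top eigenvalues converge to a deformed Poisson process and that the outlying eigenvectors are localized. We give a short self-contained proof. It rests on one lemma: acting on random vectors of low degree, the matrix of small entries is approximately $V+V^*$, where $V$ is almost an isometry and its range almost avoids the rows of the large entries. The upper bound on the eigenvalues then amounts to maximizing a quadratic polynomial, and the lower bound and the eigenvectors come from a three-term recurrence. The proof uses no universality principle, local law, outside norm estimate or enumeration of paths, and the entries need not have a symmetric law. It also covers super-polynomial tails, weighted regular graphs and sample covariance matrices, where it gives the limit in closed form.
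\end{abstract}

\maketitle

\section{Introduction}

Let $n^{-1/2}(a_{ij})$ be a real symmetric $n\times n$ matrix whose entries $a_{ij}$, $i\le j$, are i.i.d.\ with mean zero and variance one. The behavior of its top eigenvalue depends on the tail of $a_{11}$. A finite fourth moment makes it converge to $2$ \cite{BY}, and its fluctuations are Tracy--Widom exactly when $x^4\P(|a_{11}|>x)\to0$ \cite{LY}. For regularly varying tails of index less than $4$, the top eigenvalues follow the largest entries and have Poisson statistics \cite{Sos,ABP}. For band matrices with $n^\mu$ entries per row, the critical index is $2(1+1/\mu)$ \cite{BP}.

Diaconu \cite{Dia} treated the crossover case $x^4\P(|a_{11}|>x)\to c\in(0,\infty)$ by the moment method. The limit is the image of a Fr\'echet variable under
\begin{equation}\label{eq:f}
f(\theta):=\max_{0\le x\le1}\big(\theta(1-x^2)+2x\big)
=\begin{cases}\theta+1/\theta,&\theta\ge1,\\ 2,&0\le\theta\le1.\end{cases}
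\end{equation}
Han \cite{Han} extended this to several eigenvalues, to eigenvectors, and to sparse, banded and sample covariance matrices. That proof views the large entries as a spike, and uses the universality principle of Brailovskaya and van Handel \cite{BvH} to transfer known theorems on spiked light-tailed matrices. A lighter route to spiked models was recently given by Geng, He, Liu and Zou \cite{GHLZ}, building on Au \cite{Au}. They locate the outliers by combining the norm estimate of \cite{LvHY}, an isotropic law for polynomials, a determinant identity and Rouch\'e's theorem.

Here we prove the results of \cite{Han} without any of these inputs. We condition on the matrix $B$ of large entries and let the whole matrix act on random vectors. On vectors of low degree it is close to $B+V+V^*$, where $V$ is nearly an isometry whose range nearly avoids the rows occupied by $B$ (Lemma \ref{lem:shift}). If a unit vector has norm $x$ outside those rows, its quadratic form is therefore at most about $\|B\|(1-x^2)+2x$. By \eqref{eq:f} this is the upper bound. If $u$ is an eigenvector of $B$, then on $u,Vu,V^2u,\dots$ the matrix acts like an explicit Jacobi matrix. This gives the lower bound and the eigenvectors.

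Several of the ideas are borrowed. The closest in method is the work of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}, who bound the norm of a Gaussian matrix by splitting its action on low-degree polynomials into creation and annihilation parts. Related operator arguments appear in \cite{BKM,Hei}. Singling out the steps that reach a new vertex goes back to F\"uredi and Koml\'os \cite{FK}. Conditioning on the large entries is a form of the resampling in \cite{Agg,Han}, and reading outliers off the spectral measure of the spike follows \cite{Noi,Au}. What we add is a creation operator that keeps only the steps to new vertices. Its Gram operator is exactly diagonal, whatever the law of the entries, and this one fact controls both the noise and the spike.

\subsection{Wigner matrices and sparse Wigner matrices}

\begin{definition}\label{def:wigner}
Let $a_{ij}$, $1\le i\le j\le n$, be i.i.d.\ real variables with a fixed law of mean $0$ and variance $1$. Let $b_{ij}$ be i.i.d.\ Bernoulli variables of mean $p_n/n$, independent of the $a_{ij}$. The symmetric matrix $\Xi_n$ has entries
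\[
(\Xi_n)_{ij}=p_n^{-1/2}\,b_{ij}a_{ij},\qquad i\le j.
\]
\end{definition}

We write $\lambda_1\ge\lambda_2\ge\cdots$ for the eigenvalues, $v_1,v_2,\dots$ for corresponding orthonormal eigenvectors, and $T_1\ge T_2\ge\cdots$ for the moduli of the entries with $i\le j$. If $T_k$ comes from an entry of sign $D$ at position $(i,j)$, we put $u_k=(\delta_i+D\delta_j)/\sqrt2$, where $\delta_1,\dots,\delta_n$ is the standard basis. We will see that $i\ne j$ with probability $1-o(1)$. Finally, let
\[
w(\lambda):=1-\frac{4}{(\lambda+\sqrt{\lambda^2-4})^2}\quad(\lambda>2),\qquad w(\lambda):=0\quad(\lambda\le2).
\]
This function is continuous and nondecreasing, and $w(f(\theta))=(1-\theta^{-2})_+$.

\begin{theorem}\label{thm:main}
Let $p_n=n^\mu$ with $\mu\in(0,1]$, put $\beta=2(1+1/\mu)$, and assume
\begin{equation}\label{eq:tail}
\lim_{x\to\infty}x^\beta\,\P(|a_{11}|>x)=c\in(0,\infty).
\end{equation}
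Then for each fixed $k$ the matrix $\Xi_n$ satisfies
\begin{equation}\label{eq:main}
\lambda_k-f(T_k)\to0,\qquad \langle v_k,u_k\rangle^2-w(\lambda_k)\to0\qquad\text{in probability.}
\end{equation}
Moreover, let $\zeta_1>\zeta_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $c(1+1/\mu)x^{-\beta-1}dx$.
\begin{enumerate}
\item (Top eigenvalue) $\lambda_1\law f(\zeta_1)$, and $\P(\zeta_1\le x)=\exp(-cx^{-\beta}/2)$.
\item (Joint distribution) $(\lambda_1,\dots,\lambda_k)\law(f(\zeta_1),\dots,f(\zeta_k))$.
\item (Eigenvector localization) For all $\epsilon,\eta>0$,
\begin{gather*}
\P\big(|\langle v_k,u_k\rangle^2-w(\lambda_k)|\le\epsilon\ \big|\ \lambda_k>2\big)\to1,\\
\P\big(|\langle v_k,u_k\rangle^2-w(\lambda_k)|\le\epsilon\, w(\lambda_k)\ \big|\ \lambda_k>2+\eta\big)\to1.
\end{gather*}
With probability $1-o(1)$, all $v_l$ with $\lambda_l>2+\eta$ satisfy $\|v_l\|_\infty^2\ge w(2+\eta)/3$.
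\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:statement}
This is \cite[Theorem 1.2]{Han}, without the assumption that $a_{11}$ has a symmetric law. Part (3) differs from the wording in the arXiv version of \cite{Han} in two respects.

First, the overlap is printed there without the square, and in that form the assertion is false. Indeed, the event $0.9\le w(\lambda_k)\le0.95$ has probability bounded below. On it, \eqref{eq:main} gives $|\langle v_k,u_k\rangle|>1.02\,w(\lambda_k)$ with high probability. Any vector $u=(\delta_i\pm\delta_j)/\sqrt2$, $i\ne j$, other than $\pm u_k$ has $|\langle u,u_k\rangle|\le\frac12$, so $|\langle v_k,u\rangle|\le\frac12+\sqrt{0.1}+o(1)<0.99\,w(\lambda_k)$.

Second, the relative error is stated there given $\lambda_k>2$. The argument in \cite{Han} applies to spikes with a limit larger than $1$, that is, to eigenvalues that stay away from $2$, and this is the sense in which we use the word outlier. Given only $\lambda_k>2$, we prove the estimate with absolute error. We do not claim a relative error for eigenvalues that tend to $2$ from above, where both quantities tend to zero.
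\end{remark}

\subsubsection{Super-polynomial tails}
In a sparser regime the limit is deterministic.

\begin{theorem}\label{thm:super}
Let $p_n=p(n)$, where $p(x)=(\log x)^{g(x)}$ and $g$ is increasing, with
\[
\frac{g(x)}{\log\log x}\to\infty,\qquad \frac{\log p(x)}{\log x}\to0,\qquad
\frac{\log y-\log x}{\log p(y)-\log p(x)}\to\infty\qquad(y>x\to\infty).
\]
Let $a>0$, and suppose that $x\mapsto a\sqrt{p(x)}$ has an inverse $h$ defined near infinity. If $x^2h(x)\P(|a_{11}|>x)\to c\in(0,\infty)$, then $\lambda_1(\Xi_n)\to f(a)$ in probability.
\end{theorem}

\subsection{Weighted regular graphs}

\begin{definition}
Let $(g_{ij})$ be a deterministic symmetric $n\times n$ matrix of zeros and ones, with exactly $k_n$ ones in each row. With $a_{ij}$ as above, the symmetric matrix $\mathcal M_n$ has entries $k_n^{-1/2}g_{ij}a_{ij}$, $i\le j$.
\end{definition}

Periodic band matrices are of this form.

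\begin{theorem}\label{thm:regular}
If $k_n/n^\mu\to1$ for some $\mu\in(0,1]$ and \eqref{eq:tail} holds, then all conclusions of Theorem \ref{thm:main} hold for $\mathcal M_n$.
\end{theorem}

\subsection{Sample covariance matrices}
For $\alpha>0$ define
\[
\Phi_\alpha(\theta):=\begin{cases}(\theta^2+1)(\theta^2+\alpha)/\theta^2,&\theta\ge\alpha^{1/4},\\ (1+\sqrt\alpha)^2,&0\le\theta\le\alpha^{1/4}.\end{cases}
\]

\begin{theorem}\label{thm:cov}
Let $S$ be an $L\times M$ matrix of i.i.d.\ real entries with mean $0$, variance $1$ and $x^4\P(|S_{11}|>x)\to c\in(0,\infty)$. If $L\to\infty$ and $M/L\to\alpha\in(0,\infty)$, then
\[
\lambda_1(SS^*/L)\law\Phi_\alpha(\xi),\qquad\text{where }\ \P(\xi\le x)=\exp(-c\alpha x^{-4}).
\]
\end{theorem}

In \cite{Han} this limit is defined through an implicit equation; see Remark \ref{rem:cov}.

\subsection{Plan of the paper}
Section \ref{sec:wigner} contains the whole argument and proves Theorems \ref{thm:main} and \ref{thm:super}. Sections \ref{sec:regular} and \ref{sec:cov} apply it to Theorems \ref{thm:regular} and \ref{thm:cov}.

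\section{Proof for sparse Wigner matrices}\label{sec:wigner}

\subsection{Preliminary computations}
Put $K=(\log n)^{-2}$, and call an entry \emph{large} if its modulus exceeds $K$. The following definition covers all our models.

\begin{definition}\label{def:adm}
A sequence $X=X_n$ of symmetric $n\times n$ matrices, with independent entries on and above the diagonal, is \emph{admissible} if the following holds for some $d=d_n\le n$ tending to infinity. Each position is either empty, meaning that its entry is identically $0$, or occupied by a copy of a variable $y=y_n$. The number $N_i$ of occupied positions in row $i$ is $O(d)$, uniformly in $i$. With $q=\P(|y|>K)$ and $n$ large,
\begin{equation}\label{eq:adm}
\E y=0,\qquad \E y^2=1/d,\qquad \E[y^2 1_{|y|>K}]=o(1/d),\qquad ndq\le d^{1/4}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:poisson}
In Theorem \ref{thm:main}, $\Xi_n$ is admissible with $N_i=d=n$, and $(T_1,\dots,T_k)\law(\zeta_1,\dots,\zeta_k)$ for each $k$.
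\end{lemma}

\begin{proof}
Take $y=p_n^{-1/2}b_{11}a_{11}$. The first three conditions in \eqref{eq:adm} hold because $K\sqrt{p_n}\to\infty$. Since $p_n^{\beta/2}=np_n$, we have, uniformly in $x\ge K$,
\[
\P(|y|>x)=\frac{p_n}{n}\,\P(|a_{11}|>x\sqrt{p_n})=(c+o(1))\,x^{-\beta}n^{-2}.
\]
The choice $x=K$ gives the fourth condition. For fixed $x$, the expected number of the $n(n+1)/2$ independent entries that exceed $x$ in modulus tends to $cx^{-\beta}/2$. The Poisson limit of the multinomial law gives the second claim.
\end{proof}

For admissible $X$, let $B$ be the matrix that keeps the large entries and is zero elsewhere, and let $I$ be the set of its nonzero rows. Call $B$ \emph{good} if its diagonal vanishes, no row has two nonzero entries, and $|I|\le\sqrt d$. By the union bound and Markov's inequality,
\[
\P(B\text{ is not good})\le nq+O(nd^2q^2)+O(ndq/\sqrt d)=o(1).
\]
A nonzero good $B$ is a direct sum of a zero block and $2\times2$ blocks with zero diagonal. Hence $\|B\|=T_1$, and $Bu_l=T_lu_l$ whenever $T_l>K$.

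\subsection{Sampling the large entries first}\label{sec:cond}
In this subsection and the next two, we fix a deterministic sequence of good matrices $B=B_n$ of bounded norm. The symbols $\P$ and $\E$ refer to the conditional law given $B$.

Under this law the entries of $X-B$ are still independent. They vanish at empty and at large positions. Elsewhere they have the law of $y$ given $|y|\le K$. By \eqref{eq:adm} and Cauchy--Schwarz, that law has mean $O(\sqrt{q/d})$ and variance $(1+o(1))/d$. Bounding the norm of $\E[X-B]$ by its absolute row sums, we get
\[
X=B+W+\E[X-B],\qquad \|\E[X-B]\|=O(\sqrt{qd})=o(1).
\]
Here $W$ has independent centered entries with $|W_{ij}|\le2K$. Since $B$ is good, the variances $s_{ij}=\E W_{ij}^2$ satisfy, uniformly in $i$,
\begin{equation}\label{eq:rows}
\sum_j s_{ij}=\frac{N_i}{d}+o(1),\qquad \sum_{j\in I}s_{ij}=o(1).
\end{equation}

\subsection{The small entries act as a shift}
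Let $\cH$ be the Hilbert space of random vectors in $\R^n$ that are square-integrable functions of $W$. Its inner product is $(\psi,\chi)=\E\langle\psi,\chi\rangle$, and we denote its norm by $\|\cdot\|_2$. Matrices act on $\cH$ by multiplication. For $U\subset\{1,\dots,n\}$, let $P_U$ be the projection onto the coordinates in $U$.

Index the independent entries $W_e$ by edges $e=ij$, loops included. The $L^2$ space of each $W_e$ is the orthogonal sum of the constants and the centered functions. Taking the tensor product over $e$ gives Hoeffding's orthogonal decomposition of the scalar functions of $W$ as $\bigoplus_F H_F$. Here $F$ runs over sets of edges, and $H_F$ consists of the functions of $(W_e)_{e\in F}$ that are centered in each of these variables. Multiplication by $W_e$ affects only one tensor factor, so
\begin{equation}\label{eq:mult}
W_eH_F\subset H_{F\cup\{e\}}\oplus H_{F\setminus\{e\}},\qquad\text{and}\qquad W_eH_F\subset H_{F\cup\{e\}}\ \text{ if }e\notin F.
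\end{equation}
Thus $\cH$ is the orthogonal sum of the \emph{cells} $(F,i):=H_F\,\delta_i$. Let $\cH_l$ be the sum of the cells with $|F|\le l$. Then $\cH_0$ consists of the deterministic vectors, deterministic matrices preserve $\cH_l$, and $W\cH_l\subset\cH_{l+1}$. Put
\[
m=\lceil(\log n)^{3/2}\rceil,\qquad\text{so that}\qquad mK\to0,\qquad m/\log n\to\infty.
\]
For operators on $\cH$, write $Y\approx Z$ if $\|(Y-Z)\psi\|_2\to0$ uniformly over unit vectors $\psi\in\cH_m$.

\begin{lemma}\label{lem:shift}
There is an operator $V$ on $\cH$ with $\|V\|=O(1)$, $V\cH_l\subset\cH_{l+1}$ and $V^*\cH_0=0$, such that
\begin{equation}\label{eq:shift}
X\approx B+V+V^*,\qquad V^*P_UV\approx\operatorname{diag}\Big(\sum_{j\in U}s_{ij}\Big)_{i\le n}\quad\text{for every }U.
\end{equation}
In particular $P_IV\approx0$ and $BV\approx0$. If $N_i=d$ for all $i$, then $V^*V\approx1$.
\end{lemma}

\begin{proof}
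Call a vertex $j$ \emph{new} for the cell $(F,i)$ if $j\ne i$ and $j$ lies on no edge of $F$. At most $2|F|+1$ vertices are not new. For $\varphi\in H_F$ we have $W(\varphi\delta_i)=\sum_jW_{ij}\varphi\,\delta_j$, and we define
\[
V(\varphi\delta_i):=\sum_{j\text{ new}}W_{ij}\varphi\,\delta_j .
\]
By \eqref{eq:mult}, the $j$th term lies in the cell $(F\cup\{ij\},j)$. So $V$ raises $|F|$ by one and $V^*$ lowers it by one.

The cell $(F\cup\{ij\},j)$ determines $(F,i)$, because $ij$ is its only edge at $j$. Hence different cells have orthogonal images under $P_UV$. Also $\E[(W_{ij}\varphi)^2]=s_{ij}\E\varphi^2$ for new $j$, by independence. It follows that $V^*P_UV$ acts on the cell $(F,i)$ as the scalar
\[
\sum_{j\in U,\ j\text{ new}}s_{ij}.
\]
This gives $\|V\|=O(1)$. For $|F|\le m$, the vertices that are not new would add at most $(2m+1)4K^2=o(1)$ to the sum. This proves the second relation in \eqref{eq:shift}.

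For the first, view $W$ as a self-adjoint block matrix indexed by cells. Every block has norm at most $2K$, and by \eqref{eq:mult} at most two nonzero blocks leave $(F,i)$ for each $j$. The operator $V$ consists of all the blocks with $j$ new, and $V^*$ consists of their transposes. These two sets of blocks are disjoint, since one raises $|F|$ and the other lowers it. So $R=W-V-V^*$ is a self-adjoint block matrix in which at most $2(2|F|+1)$ nonzero blocks leave $(F,i)$, each of norm at most $2K$. By the Schur test, the compression of $R$ to $\cH_{m+1}$ has norm at most $4K(2m+3)=o(1)$. Since $R\cH_m\subset\cH_{m+1}$, we get $R\approx0$, and the first relation follows.

The last assertions follow from \eqref{eq:rows}, because $\|P_IV\psi\|_2^2=(\psi,V^*P_IV\psi)$ and $B=BP_I$.
\end{proof}

\subsection{The norm and the spectral measure}
For $\theta>0$, let $J_\theta$ be the Jacobi matrix on $\ell^2(\{0,1,2,\dots\})$ with ones next to the diagonal, $\theta$ at position $(0,0)$, and zeros elsewhere. Let $\nu_\theta$ be its spectral measure at site $0$. By the Schur complement formula, its Stieltjes transform is $1/(z-\theta-s(z))$, where $s(z)=\frac12(z-\sqrt{z^2-4})$ solves $s=1/(z-s)$. Stieltjes inversion shows that
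\begin{equation}\label{eq:nu}
\nu_\theta=\frac{\sqrt{4-x^2}}{2\pi(1-\theta x+\theta^2)}1_{|x|<2}\,dx\ +\ \text{an atom of mass $(1-\theta^{-2})_+$ at $f(\theta)$}.
\end{equation}

\begin{proposition}\label{prop:key}
Suppose that $N_i=d$ for all $i$.
\begin{enumerate}
\item Let $C$ be a deterministic symmetric matrix supported on $I\times I$, with $\|C\|\to\theta$. Then $\|X-B+C\|\le f(\theta)+o(1)$ in probability.
\item Let $u$ be a deterministic unit eigenvector of $B$ whose eigenvalue tends to $\theta>0$. Then the spectral measure of $X$ at $u$, which gives mass $\langle v_l,u\rangle^2$ to $\lambda_l$, converges weakly in probability to $\nu_\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $Y=X-B+C$, so that $Y\approx C+V+V^*$. Let $\psi\in\cH_m$ be a unit vector and let $x=\|\psi-P_I\psi\|_2$. Since $P_IV\approx0$ and $V^*V\approx1$, we have $|(\psi,V\psi)|\le x+o(1)$. Hence, uniformly in $\psi$,
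\[
|(\psi,Y\psi)|\le\theta(1-x^2)+2x+o(1)\le f(\theta)+o(1).
\]
So the compression of $Y$ to $\cH_m$ has norm at most $f(\theta)+o(1)$. The vectors $\delta_i,Y\delta_i,\dots,Y^m\delta_i$ all lie in $\cH_m$, and therefore
\begin{equation}\label{eq:trace}
\E\|Y\|^{2m}\le\E\operatorname{Tr}Y^{2m}=\sum_i\|Y^m\delta_i\|_2^2\le n\,(f(\theta)+o(1))^{2m}.
\end{equation}
As $n^{1/2m}\to1$, Markov's inequality gives the claim.

(2) Put $\psi_l=V^lu\in\cH_l$. By Lemma \ref{lem:shift}, for each fixed $l\ge1$,
\[
X\psi_0=\theta\psi_0+\psi_1+o(1),\qquad X\psi_l=\psi_{l-1}+\psi_{l+1}+o(1)\qquad\text{in }\cH.
\]
The lemma also shows that $X$ has norm $O(1)$ on $\cH_m$. By induction on $r$, for each fixed $r$,
\[
X^ru=\sum_{l\le r}(J_\theta^r)_{l0}\,\psi_l+o(1),
\]
where the error lies in $\cH_r$. Now take the Euclidean inner product with $u$. As $u$ is supported on $I$, for $l\ge1$ we have $\langle u,\psi_l\rangle=\langle u,P_IV\psi_{l-1}\rangle\to0$ in $L^2$. Thus $\langle u,X^ru\rangle\to(J_\theta^r)_{00}$ in $L^2$. These limits are the moments of the compactly supported measure $\nu_\theta$, so weak convergence follows.
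\end{proof}

\subsection{Eigenvalue and eigenvector statistics}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove \eqref{eq:main} conditionally on a sequence of good matrices $B$ such that $T_l\to t_l$ for $l\le k+1$, where $t_1>\dots>t_{k+1}>0$. Write $X=\Xi_n$ and let $l\le k+1$. All estimates hold in probability.

\emph{Upper bound.} Let $C$ be $B$ with its $l-1$ largest blocks deleted. Then $\|C\|=T_l$, and $B-C$ has only $l-1$ positive eigenvalues. By Weyl's inequality and Proposition \ref{prop:key}(1),
\[
\lambda_l\le\lambda_1(X-B+C)\le f(t_l)+o(1).
\]

\emph{Lower bound.} Apply Proposition \ref{prop:key}(2) to $u_1,\dots,u_l$. By \eqref{eq:nu}, each fixed point of $[-2,2]\cup\{f(t_1),\dots,f(t_l)\}$ is within $o(1)$ of an eigenvalue of $X$. For every $\epsilon>0$ this set has at least $l$ distinct points above $f(t_l)-\epsilon$. Hence $\lambda_l\ge f(t_l)-o(1)$.

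\emph{Eigenvector.} Let $\Delta=[f(t_k)-\epsilon,f(t_k)+\epsilon]$, which contains $\lambda_k$ with probability $1-o(1)$. Suppose $t_k>1$ and $\epsilon$ is small. The neighbors of $\lambda_k$ have limits different from $f(t_k)$, so $\Delta$ contains no other eigenvalue. Proposition \ref{prop:key}(2) then gives $\langle v_k,u_k\rangle^2\to\nu_{t_k}(\Delta)=1-t_k^{-2}$. If $t_k\le1$, it gives $\langle v_k,u_k\rangle^2\le\nu_{t_k}(\Delta)+o(1)$, and $\nu_{t_k}(\Delta)\to0$ as $\epsilon\to0$. In both cases the limit is $w(f(t_k))$. This proves \eqref{eq:main} conditionally.

\emph{Removing the conditioning.} Let $\mathcal C$ be a compact subset of $\{t_1>\dots>t_{k+1}>0\}$. The convergence just proved is uniform over good $B$ with $(T_1,\dots,T_{k+1})\in\mathcal C$, since a sequence of counterexamples would have a subsequence along which this vector converges. By Lemma \ref{lem:poisson} we can choose $\mathcal C$ so that such $B$ have probability arbitrarily close to $1$ for large $n$. This proves \eqref{eq:main}.

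Parts (1) and (2) follow from \eqref{eq:main} and Lemma \ref{lem:poisson}. By (2), the events conditioned on in (3) have probability bounded below. So both limits in (3) follow from \eqref{eq:main}, using $w(\lambda_k)\ge w(2+\eta)>0$ for the second. Finally, (2) shows that the number of eigenvalues above $2+\eta$ is tight, and $\|v_l\|_\infty^2\ge\frac12\langle v_l,u_l\rangle^2$. This gives the last assertion.
\end{proof}

\subsection{The regime of super-polynomial decay}
Proposition \ref{prop:key} allows $B$ to have growing rank, so only the entry estimates need to be redone.

\begin{proof}[Proof of Theorem \ref{thm:super}]
With $y=p_n^{-1/2}b_{11}a_{11}$, we have $K\sqrt{p_n}\to\infty$ and, uniformly in $x\ge K$,
\begin{equation}\label{eq:supertail}
\P(|y|>x)=\frac{c+o(1)}{n\,x^2\,h(x\sqrt{p_n})}.
\end{equation}
Since $g$ increases and $g(n)/\log\log n\to\infty$, for large $n$ we have
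\[
p(n^{0.9})\le0.9^{g(n)}p_n\le K^2p_n/a^2.
\]
Thus $h(K\sqrt{p_n})\ge n^{0.9}$ and $n^2q=O(K^{-2}n^{0.1})$. So $\Xi_n$ is admissible with $N_i=d=n$.

For fixed $\kappa>1$, the third hypothesis on $g$, applied at the points $h(t)<h(\kappa t)$, gives $h(\kappa t)/h(t)\to\infty$. Since $h(a\sqrt{p_n})=n$, \eqref{eq:supertail} shows that $n^2\P(|y|>x)$ tends to $0$ for $x>a$ and to $\infty$ for $0<x<a$. Hence $T_1\to a$ in probability.

It therefore suffices to condition on good matrices $B$ with $T_1\to a$. Proposition \ref{prop:key}(1) with $C=B$ gives $\lambda_1\le f(a)+o(1)$. Part (2) with $u=u_1$ gives the reverse inequality, because $f(a)$ lies in the support of $\nu_a$.
\end{proof}

\section{Proof for weighted regular graphs}\label{sec:regular}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Take $y=k_n^{-1/2}a_{11}$ and $N_i=d=k_n$. Since $K\sqrt d\to\infty$ and $d^{\beta/2}=(1+o(1))nd$, we have, uniformly in $x\ge K$,
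\[
\P(|y|>x)=(c+o(1))\,x^{-\beta}/(nd).
\]
So $ndq=O(K^{-\beta})$, and $\mathcal M_n$ is admissible. There are $nd/2+O(n)$ occupied positions with $i\le j$, which gives the same Poisson limit as in Lemma \ref{lem:poisson}. Section \ref{sec:finish} used only admissibility, the equality $N_i=d$ and this limit, so it applies to $\mathcal M_n$.
\end{proof}

\section{Proof for sample covariance matrices}\label{sec:cov}

\subsection{The large entries}
Put $n=L+M$ and
\[
X=\frac1{\sqrt L}\begin{pmatrix}0&S\\S^*&0\end{pmatrix},\qquad\text{so that}\qquad\lambda_1(SS^*/L)=\|X\|^2.
\]
For $y=S_{11}/\sqrt L$ we have $\P(|y|>x)=(c+o(1))x^{-4}L^{-2}$, uniformly in $x\ge K$. Hence $X$ is admissible with $d=L$, and $T_1\law\xi$. By the compactness argument of Section \ref{sec:finish}, it suffices to condition on good matrices $B$ with $T_1\to t>0$ and to prove that
\[
\|X\|\to z:=\Phi_\alpha(t)^{1/2}\qquad\text{in probability.}
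\]
Let $P_1$ and $P_2$ project onto the first $L$ and the last $M$ coordinates. The operator $V$ of Lemma \ref{lem:shift} exchanges the two classes of coordinates, and
\begin{equation}\label{eq:twoclass}
V^*P_2V\approx\alpha P_1,\qquad V^*P_1V\approx P_2.
\end{equation}
Set $\theta=\max(t,\alpha^{1/4})$, $\gamma_1=(1+\alpha\theta^{-2})/z$ and $\gamma_2=(1+\theta^{-2})/z$. From $z^2=(\theta^2+1)(\theta^2+\alpha)/\theta^2$ we obtain
\begin{equation}\label{eq:gamma}
\gamma_1\gamma_2=\theta^{-2},\qquad \gamma_1^{-1}+\alpha\gamma_2=\gamma_2^{-1}+\gamma_1=z.
\end{equation}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
\emph{Upper bound.} We insert weights into the Cauchy--Schwarz inequality, as in the upper bound of Lehner's formula \cite{Leh,BKNPW}. Let $\Gamma=\gamma_1P_1+\gamma_2P_2$. By \eqref{eq:twoclass} and \eqref{eq:gamma}, $V^*\Gamma V\approx z-\Gamma^{-1}$. For a unit vector $\psi\in\cH_m$, put $\psi'=P_I\psi$ and $\psi''=\psi-\psi'$. Since $P_IV\approx0$,
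\[
2|(\psi,V\psi)|\le(V\psi,\Gamma V\psi)+(\psi'',\Gamma^{-1}\psi'')+o(1)=z-(\psi',\Gamma^{-1}\psi')+o(1).
\]
Since $B$ exchanges the two classes and $\theta=(\gamma_1\gamma_2)^{-1/2}$,
\[
|(\psi,B\psi)|\le2\theta\,\|P_1\psi'\|_2\|P_2\psi'\|_2+o(1)\le(\psi',\Gamma^{-1}\psi')+o(1).
\]
Adding these gives $|(\psi,X\psi)|\le z+o(1)$. As in \eqref{eq:trace}, it follows that $\|X\|\le z+o(1)$ in probability.

\emph{Lower bound.} Let the largest entry be at $(i,j)$, with $i\le L<j$ and sign $D$. For $l\in\mathbb Z$, put $l^+=l+1$ if $l\ge0$ and $l^+=l-1$ if $l<0$. Put $(\kappa_l,\omega_l)=(\sqrt\alpha,\gamma_1)$ for even $l$, and $(\kappa_l,\omega_l)=(1,\gamma_2)$ for odd $l$. Define
\[
\psi_0=\delta_i,\qquad\psi_{-1}=D\delta_j,\qquad\psi_{l^+}=V\psi_l/\kappa_l.
\]
Then $\psi_l$ is supported on the first class for even $l$ and on the second for odd $l$, so \eqref{eq:twoclass} gives $V^*\psi_{l^+}=\kappa_l\psi_l+o(1)$. By Lemma \ref{lem:shift}, $X$ acts on the $\psi_l$, up to $o(1)$, as the symmetric Jacobi matrix $J$ on $\ell^2(\mathbb Z)$ with zero diagonal, $J_{-1,0}=t$ and $J_{l,l^+}=\kappa_l$. Moreover $\langle\delta_i,\psi_l\rangle\to0$ in $L^2$ for $l\ne0$. As in Proposition \ref{prop:key}(2), we get $(X^r)_{ii}\to(J^r)_{00}$ in $L^2$. Consequently $\|X\|\ge\rho-o(1)$ in probability, where $\rho=\lim_r(J^{2r})_{00}^{1/2r}$.

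The entries of $J$ are nonnegative, so
\[
(J^{2r+2|l|})_{00}\ge(J^{|l|})_{0l}^2\,(J^{2r})_{ll},\qquad\text{with }(J^{|l|})_{0l}>0.
\]
Hence the spectral measure of $J$ at every site is supported in $[-\rho,\rho]$, and $\rho=\|J\|$. It remains to show that $\|J\|\ge z$. Testing $J$ on indicators of long intervals gives $\|J\|\ge1+\sqrt\alpha$, which settles the case $t\le\alpha^{1/4}$. If $t>\alpha^{1/4}$, define
\[
x_0=\sqrt{\gamma_1},\qquad x_{-1}=\sqrt{\gamma_2},\qquad x_{l^+}=\kappa_l\,\omega_{l^+}x_l.
\]
This sequence is multiplied by $\sqrt\alpha/t^2<1$ every two steps, so it lies in $\ell^2$. By \eqref{eq:gamma}, $(Jx)_l=(\omega_l^{-1}+\kappa_l^2\omega_{l^+})x_l=zx_l$ for all $l$. Thus $\|J\|\ge z$.
\end{proof}

\begin{remark}\label{rem:cov}
For $t>\alpha^{1/4}$, the last two equations in \eqref{eq:gamma} are the Marchenko--Pastur equations for $\gamma_1=zG_1(z^2)$ and $\gamma_2=zG_2(z^2)$, where $G_1$ and $G_2$ are the limiting Stieltjes transforms of $SS^*/L$ and $S^*S/L$. The first equation then reads $z^2G_1(z^2)G_2(z^2)=t^{-2}$. After dividing $z$ and $t$ by $\sqrt{1+\alpha}$, this is the equation that defines the limit in \cite{Han}, provided the second transform there is understood as $G_2$.
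\end{remark}

\end{document}
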